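\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}[1]{(\textsf{A.#1})}
\newcommand{\Pb}[1]{(\textsf{P.#1})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Binary alloy solidification with phase-dependent\\ conductivity and diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Rubinstein's problem of solidification of a binary alloy in its weak form, which allows
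mushy regions. Heat and solute are transported by the laws of Fourier and Fick, with coefficients that
differ between the solid and the liquid. We prove that a global weak solution exists in every space
dimension, without smallness assumptions, provided that the coefficients avoid one exceptional relation.
The main step is a compactness result for the gradients in the mushy region, where the liquid fraction
is only known to converge weakly.
\end{abstract}

\tableofcontents

\section{Introduction}

The freezing of a two-component melt governs the casting of metals, the growth of doped crystals and the
formation of sea ice. The solid takes up less solute than the liquid, and the rejected solute lowers the
freezing temperature, so heat conduction and solute diffusion are coupled through the phase diagram.
The resulting free boundary problem goes back to Rubinstein \cite{Rub}. Its sharp-interface solutions may
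leave the liquid ahead of the front below its freezing temperature \cite{WSA}. In reality a mushy region
forms there, in which the two phases coexist \cite{Wor}.

To describe the solid, the liquid and the mushy region by one system of equations, one needs variables
which keep their meaning when a phase is absent. Such formulations were introduced by Fix \cite{Fix} and by
Crowley and Ockendon \cite{CO}, developed further in \cite{AWS}, and are widely used in computations.
We work with the temperature $\theta$, the equilibrium temperature $w$ of the local composition, and the
liquid fraction $\chi$.

For a pure substance the theory of weak solutions is classical, see \cite{AL,Vis}. It relies on the
Kirchhoff transformation, which removes the phase from the heat flux. In an alloy the temperature is not
constant in the mushy region, and the fluxes contain the products $\chi\nabla\theta$ and $\chi\nabla w$,
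whose factors are a priori only weakly compact. To our knowledge, existence of a weak solution in
several dimensions has remained open; see the discussions in \cite[Chapter V]{Vis} and \cite{Vis2}.
Luckhaus and Visintin \cite{LV} proved existence for a related model based on nonequilibrium
thermodynamics, in which the transport coefficients do not jump with the phase. Models with convection are
analysed in \cite{BGR}, in the stationary case, and in \cite{CDOR}, where the latent heat is neglected
and the mean concentration diffuses with a constant coefficient.

Inside the mushy region the diffusion matrix has rank one, as in models of two populations driven by a common
pressure. For populations with different mobilities, which is the closest analogue, Elbar \cite{Elb} recently
identified the fluxes in one space dimension by a family of entropies and the div--curl lemma. Populations with
equal mobilities and different drifts were treated by Skrzeczkowski \cite{Skr} in one dimension, and by Makida and
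Murakawa \cite{MM} in any dimension through an interaction identity for pairs of entropies. Like these authors we use
artificial viscosity and a large family of entropies. The alloy problem, however, combines different mobilities,
several dimensions, and two pure phases in which $\nabla\theta$ and $\nabla w$ may oscillate independently.
We assign to each space-time frequency the entropy of Kruzhkov type \cite{Kru} which travels with the phase speed
of that frequency. The sum of the resulting identities is a square, and it is large enough to absorb the
contribution of the pure phases. This gives existence for general liquidus and solidus curves. It also covers a solid
which rejects all the solute, where the diffusion degenerates together with the liquid fraction.

The paper is organized in the following way. Section 2 contains the model and the assumptions on the data, and
Section 3 the existence theorem. In Section 4 we solve a regularized problem. In Section 5 we
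construct the entropies, derive estimates independent of the regularization, and pass to the limit in all terms except
the fluxes. Section 6 is devoted to the compactness result for frozen coefficients. In Section 7 we apply it
at almost every point of the mushy region and complete the proof.

\section{Mathematical model}

The alloy is at rest, has constant density and is in local thermodynamic equilibrium. The indices $s$ and $l$
refer to the solid and the liquid. The phase diagram is given on a temperature interval $I=[T_0,T_1]$: at
temperature $r\in I$, liquid of solute concentration $c_l(r)$ is in equilibrium with solid of
concentration $c_s(r)$. The enthalpies of the phases are $e_s(r)$ and $e_l(r)$. The latent heat and the
miscibility gap are
\[
L=e_l-e_s,\qquad M=c_l-c_s .
\]
The variable $w$ is defined by the requirement that the phase $i\in\{s,l\}$, wherever it is present, has
concentration $c_i(w)$. The material is liquid for $\theta>w$ and solid for $\theta<w$. Thus the state
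$S=(\theta,w,\chi)$ belongs to
\[
\Mc=\{(\theta,w,\chi)\in\Rb^2\times[0,1]\colon \chi=1 \text{ if } \theta>w,\ \chi=0 \text{ if } \theta<w\}.
\]
In the phase $i$ the heat flux is $-k_i(\theta,w)\nabla\theta$, and the solute flux is
\[
-D_i(\theta,w)\nabla c_i(w)=m_i(\theta,w)\nabla w,\qquad m_i=-D_i\,c_i'(w).
\]
Densities and fluxes of the mixture are volume averages:
\begin{align*}
e(\theta,\chi)&=(1-\chi)e_s(\theta)+\chi e_l(\theta), & k(S)&=(1-\chi)k_s(\theta,w)+\chi k_l(\theta,w),\\
c(w,\chi)&=(1-\chi)c_s(w)+\chi c_l(w), & m(S)&=(1-\chi)m_s(\theta,w)+\chi m_l(\theta,w).
\end{align*}

\subsection{Problem formulation}

Let $d\ge1$ and $T>0$. We fix a bounded domain $\Omega\subset\Rb^d$ with Lipschitz boundary, and write
$Q_T=(0,T)\times\Omega$, $\Sigma_T=(0,T)\times\partial\Omega$ and $V=H^1(\Omega)$.
We look for $S\colon Q_T\to\Mc$ such that
\begin{gather}
\partial_t e(\theta,\chi)-\dv\big(k(S)\nabla\theta\big)=0,\qquad
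\partial_t c(w,\chi)+\dv\big(m(S)\nabla w\big)=0\quad\text{in } Q_T,\label{eq}\\
-k(S)\nabla\theta\cdot\mathbf n=h(\theta-\theta_b),\qquad m(S)\nabla w\cdot\mathbf n=0\quad\text{on }\Sigma_T,\label{bc}\\
e(\theta,\chi)|_{t=0}=e(\theta^0,\chi^0),\qquad c(w,\chi)|_{t=0}=c(w^0,\chi^0).\label{ic}
\end{gather}
If a smooth surface separates the solid from the liquid, then $\theta=w$ on it, and the jump relations of
\eqref{eq} are the two Stefan conditions of \cite{Rub}.

\subsection{Main assumptions}

\begin{itemize}
\item[\Hb{1}] We have $c_s,c_l\in C^2(I)$, $c_l'<0$ on $I$ and $M>0$ on $(T_0,T_1)$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $c_s'<0$ on $I$, and $M'\neq0$ at each endpoint of $I$ at which $M=0$;
\item[(b)] $c_s\equiv0$, and $c_l>0$ on $I$.
\end{itemize}
\item[\Hb{2}] The temperature range $J\supset I$ is a compact interval, which extends beyond an endpoint of $I$ only if
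$M$ vanishes at that endpoint. The functions $e_s,e_l\in C^1(J)$ have positive derivatives, and $L>0$ on $I$.
\item[\Hb{3}] The functions $k_s,k_l,D_s,D_l\in C^1(J\times I)$ are positive. In case (b), $k_s$ does not depend on $w$.
\item[\Hb{4}] The following set has Lebesgue measure zero:
\[
I_0=\{r\in I\colon k_lm_s=k_sm_l \text{ and } k_l\neq k_s \text{ at the point } (r,r)\}.
\]
\item[\Hb{5}] The initial state $S^0=(\theta^0,w^0,\chi^0)\colon\Omega\to\Mc$ is measurable, with $\theta^0\in J$ and
$w^0\in I$ a.e. The function $\theta_b\colon\Sigma_T\to J$ is measurable, and $0\le h\in L^\infty(\Sigma_T)$.
\end{itemize}

\begin{remark}
For a lens-shaped phase diagram $M$ vanishes at both ends of $I$. Then $J$ is arbitrary, and all bounded temperatures
are admissible. If $T_0$ is a eutectic temperature, then \Hb{2} keeps the data above it, in the range where a two-phase
model applies. Case (b) describes ice and brine below the melting point of pure ice.
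There $m=\chi m_l$, and the value of $w$ in the solid is irrelevant.
\end{remark}

\begin{remark}
Assumption \Hb{4} always holds in case (b). For constant $k_i$, $D_i$ and a constant partition coefficient
$\beta=c_s/c_l\in(0,1)$, it excludes only the relation $k_l/k_s=D_l/(\beta D_s)\neq1$. In real alloys
$k_l/k_s$ is of order one, while $D_l/D_s$ is large. We do not treat this exceptional relation,
nor the case $D_s=0$ with $c_s\not\equiv0$, and we make no claim of uniqueness.
\end{remark}

For $w\in I$, the values of $e_s$ above $T_1$ and of $e_l$ below $T_0$ do not enter the problem. We may therefore
redefine them, and extend $e_i$, $c_i$ to continuous, piecewise $C^1$ functions on $\Rb$, in such a way that
$L$ and $M$ are constant on each component of $\Rb\setminus I$, $c_i'=-1$ outside $I$, and $e_i'=1$ outside $J$.
We extend $k_i$ and $m_i$ to $C^1$ functions on $\Rb^2$ lying between two positive constants. The exception is case (b),
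where we keep $m_s\equiv0$; there we also keep $k_s$ independent of $w$.

\section{Existence theorem}

\begin{theorem}\label{TM1}
Assume \Hb{1}--\Hb{5}. Then there is a measurable function $S=(\theta,w,\chi)\colon Q_T\to\Mc$, with
$\theta\in J$ and $w\in I$ a.e.,
\[
\theta,\ w\in L^2(0,T;V),\qquad \partial_te(\theta,\chi),\ \partial_tc(w,\chi)\in L^2(0,T;V'),
\]
such that for all $\varphi,\psi\in L^2(0,T;V)$
\begin{align}
\int_0^T\langle\partial_te(\theta,\chi),\varphi\rangle\,dt+\int_{Q_T}k(S)\nabla\theta\cdot\nabla\varphi
+\int_{\Sigma_T}h(\theta-\theta_b)\varphi&=0,\label{VF1}\\
\int_0^T\langle\partial_tc(w,\chi),\psi\rangle\,dt-\int_{Q_T}m(S)\nabla w\cdot\nabla\psi&=0.\label{VF2}
\end{align}
The functions $e(\theta,\chi)$ and $c(w,\chi)$ belong to $C([0,T];V')$ and satisfy \eqref{ic}.
\end{theorem}

The basic estimates come from a family of test functions. We define them at once for perturbed
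constitutive laws. For $0\le\eps\le1$ let
\[
c^\eps(r,\chi)=c(r,\chi)+\eps(\chi-r),\quad M^\eps=M+\eps,\quad m^\eps=m+\eps,\quad
U^\eps(S)=\big(e(\theta,\chi),c^\eps(w,\chi)\big).
\]
Note that $\partial_\chi e=L$ and $\partial_\chi c^\eps=M^\eps$. Let $r_0$ be the midpoint of $I$. For a bounded, piecewise
continuous weight $\phi\ge0$ on $\Rb$ we set
\begin{gather*}
A(r)=\int_{r_0}^r\phi M^\eps,\qquad B(r)=-\int_{r_0}^r\phi L,\qquad Z(S)=\big(A(\theta),B(w)\big),\\
E(S)=\int_{r_0}^\theta A(r)\,\partial_re(r,\chi)\,dr+\int_{r_0}^wB(r)\,\partial_rc^\eps(r,\chi)\,dr .
\end{gather*}
Both integrals in $E$ are nonnegative and affine in $\chi$.

\begin{lemma}\label{L-conv}
For all $S,\bar S\in\Mc$,
\begin{equation}\label{conv}
\begin{split}
E(\bar S)-E(S)&-Z(S)\cdot\big(U^\eps(\bar S)-U^\eps(S)\big)=(\chi-\bar\chi)\int_w^\theta\phi LM^\eps\\
&+\int_\theta^{\bar\theta}\big(A(r)-A(\theta)\big)\partial_re(r,\bar\chi)\,dr
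+\int_w^{\bar w}\big(B(r)-B(w)\big)\partial_rc^\eps(r,\bar\chi)\,dr,
\end{split}
\end{equation}
and each of the three terms on the right is nonnegative.
\end{lemma}
\begin{proof}
Integration by parts gives
$\partial_\chi E=A(\theta)L(\theta)+B(w)M^\eps(w)-\int_w^\theta\phi LM^\eps$.
Changing $\chi$ to $\bar\chi$ at fixed $(\theta,w)$ therefore produces the first term. Changing then $(\theta,w)$ to
$(\bar\theta,\bar w)$ produces the other two. The first term is nonnegative because $S\in\Mc$. The others are
nonnegative because $A$ and $e$ are nondecreasing in $r$, while $B$ and $c^\eps$ are nonincreasing.
\end{proof}

\section{Regularized $\eps$-problem}

Fix $\eps\in(0,1]$. We replace $c,m$ by $c^\eps,m^\eps$ and add the same viscosity to both equations:
\begin{equation}\label{reg}
\partial_te-\dv(k\nabla\theta)=\eps\Delta e,\qquad \partial_tc^\eps+\dv(m^\eps\nabla w)=\eps\Delta c^\eps .
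\end{equation}
The next lemma allows us to take $U=U^\eps(S)$ as the unknown, and to regard all functions of the state as
functions of $U$.

\begin{lemma}\label{L-lip}
The map $U^\eps\colon\Mc\to\Rb^2$ is a bi-Lipschitz bijection. As a function of $U$, every $E$ is convex and has the
Lipschitz gradient $Z$.
\end{lemma}
\begin{proof}
For $U\in\Rb^2$ and $\chi\in[0,1]$ solve $e(\theta,\chi)=U_1$ and $c^\eps(w,\chi)=U_2$. The solutions $\theta$ and $w$ are
Lipschitz in $(U,\chi)$, and $z(U,\chi)=\theta-w$ satisfies $\partial_\chi z\le-1/C$. Hence exactly one $\chi$ gives a state
in $\Mc$. For two such states we have $(z(U,\chi)-z(\bar U,\bar\chi))(\chi-\bar\chi)\ge0$, which implies
$|\chi-\bar\chi|\le C|U-\bar U|$. By Lemma~\ref{L-conv}, $Z$ is a subgradient of $E$ at every point. Since $Z$ is
Lipschitz, it is the gradient.
\end{proof}

\begin{theorem}\label{TM2}
There is $U\in L^2(0,T;V)^2$, with $\partial_tU\in L^2(0,T;V')^2$ and $U(0)=U^\eps(S^0)$, such that for a.e.\ $t$ and
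all $\varphi=(\varphi_1,\varphi_2)\in V^2$
\begin{equation}\label{VFreg}
\langle\partial_tU,\varphi\rangle+\int_\Omega\big(k\nabla\theta\cdot\nabla\varphi_1-m^\eps\nabla w\cdot\nabla\varphi_2
+\eps\nabla U:\nabla\varphi\big)+\int_{\partial\Omega}h(\theta-\theta_b)\varphi_1=0 .
\end{equation}
\end{theorem}
\begin{proof}
In this proof constants may depend on $\eps$. Take $\phi=1/M^\eps$. Then $Z_1=\theta-r_0$ and
\[
(k\nabla\theta,-m^\eps\nabla w)=\mathbb A(U)\nabla Z,\qquad
\mathbb A=\operatorname{diag}\big(k,\ m^\eps M^\eps(w)/L(w)\big).
\]
The matrix $\mathbb A$ is continuous, bounded and uniformly positive. Let $\mathcal P_N$ be the $L^2$ projector onto
the span $V_N$ of the first $N$ Neumann eigenfunctions of the Laplacian. It is also orthogonal in $V$. We insert it
into the fluxes, as is done for two-phase flow in \cite{KS,JRZ}. Thus we seek $U_N(t)\in V_N^2$, with
$U_N(0)=\mathcal P_NU^\eps(S^0)$, such that
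\[
\int_\Omega\partial_tU_N\cdot\varphi+\int_\Omega\big(\mathbb A(U_N)\nabla Z_N+\eps\nabla U_N\big):\nabla\varphi
+\int_{\partial\Omega}h(Z_{N,1}+r_0-\theta_b)\varphi_1=0
\]
for all $\varphi\in V_N^2$, where $Z_N=\mathcal P_NZ(U_N)$. Carath\'eodory's theorem gives a local solution.

Choose $\varphi=Z_N$. The first term equals $\frac{d}{dt}\int_\Omega E(U_N)$, and the boundary term is bounded from
below. Since $Z$ is a monotone function of $U$,
$\int_\Omega\nabla U_N:\nabla Z_N=\int_\Omega\nabla U_N:\nabla Z(U_N)\ge0$. Hence $\nabla Z_N$ is bounded in $L^2$.
The choice $\varphi=U_N$ and the trace inequality give
\[
\frac12\frac{d}{dt}\|U_N\|_{L^2}^2+\eps\|\nabla U_N\|_{L^2}^2\le C\big(1+\|U_N\|_{L^2}+\|\nabla Z_N\|_{L^2}\big)\|U_N\|_V .
\]
By Gronwall's lemma $U_N$ exists on $[0,T]$, and $U_N$, $Z_N$ are bounded in $L^2(0,T;V)^2$. Consequently $\partial_tU_N$
is bounded in $L^2(0,T;V')^2$. By the Aubin--Lions lemma a subsequence converges to some $U$ in $L^2(Q_T)^2$ and a.e.
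Then $\mathbb A(U_N)\to\mathbb A(U)$ a.e.\ and $Z_N\rightharpoonup Z(U)$ in $L^2(0,T;V)^2$, and we obtain \eqref{VFreg}.
\end{proof}

Let $F\colon\Rb^2\to\Rb$ have a Lipschitz gradient, and let $X=(X_1,X_2)$ be this gradient evaluated at $U$. Testing
\eqref{VFreg} by smooth multiples of $X$ we get, in the sense of distributions,
\begin{gather}
\partial_tF(U)-\dv\big(X_1k\nabla\theta-X_2m^\eps\nabla w+\eps\nabla F(U)\big)=-\Dc_F,\label{ent-loc}\\
\frac{d}{dt}\int_\Omega F(U)+\int_\Omega\Dc_F+\int_{\partial\Omega}h(\theta-\theta_b)X_1=0,\label{ent-glob}
\end{gather}
where
\[
\Dc_F=k\nabla\theta\cdot\nabla X_1-m^\eps\nabla w\cdot\nabla X_2+\eps\nabla U:\nabla X .
\]
For the convex functions $E$ we have
\begin{equation}\label{DE}
\Dc_E\ge\phi(\theta)M^\eps(\theta)\,k|\nabla\theta|^2+\phi(w)L(w)\,m^\eps|\nabla w|^2 .
\end{equation}

\section{Uniform estimates with respect to $\eps$}

From now on $C$ denotes positive constants independent of $\eps$.

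\begin{lemma}\label{L-est}
The solution from Theorem~\ref{TM2} satisfies $\theta,w\in J$ a.e.\ in $Q_T$, and
\begin{equation}\label{est}
\int_{Q_T}\dist(w,I)^2\le C\eps,\qquad
\int_{Q_T}\Big(|\nabla\theta|^2+\frac{m^\eps}{M^\eps(w)}|\nabla w|^2\Big)\le C .
\end{equation}
\end{lemma}
\begin{proof}
We use \eqref{ent-glob} and \eqref{DE} with three weights.

For $\phi=\one_{\Rb\setminus J}$ we have $E(S^0)=0$ and $(\theta-\theta_b)A(\theta)\ge0$. Hence $E=0$ a.e., which
means that $\theta,w\in J$.

For $\phi=\one_{\Rb\setminus I}$ we have $B=0$ on $I$, and $|A|\le C\eps$ on $J$ because $M=0$ on $J\setminus I$.
So $E(S^0)$ and the boundary term are $O(\eps)$. Since $\dist(w,I)^2\le CE$, the first estimate follows.

For $\phi=1/M^\eps$ we have $|A|\le C$ on $J$. By \Hb{1}, $\dist(r,\partial I)\le CM(r)$ on $I$, and thus
$|B(r)|\le C(1+|\log\dist(r,\partial I)|)$ on $I$. This bound is integrable. Hence $E(S^0)\le C$, and \eqref{DE} gives the
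second estimate.
\end{proof}

\subsection{A second family of entropies}

The functions $E$ are affine in $\chi$ and do not detect its oscillations. We now construct entropies which are
nonlinear in $\chi$, but for which $\nabla\chi$ cancels from the first two terms of $\Dc_F$. As functions of $(r,\chi)$,
the coefficients $k$ and $m^\eps$ are understood to be evaluated at the state $(r,r,\chi)$. Put
\[
\Lambda(r,\chi)=Lm^\eps+M^\eps k,\qquad P(r,\chi)=m^\eps\,\partial_re+k\,\partial_rc^\eps .
\]
We have $\Lambda\ge1/C$ on $\Rb\times[0,1]$, since $m\ge1/C$ in case (a) and $M\ge1/C$ in case (b).

Given $r_1\in I$ and a polynomial $\sigma_0$, consider the linear problem
\begin{equation}\label{sigma}
L\,\partial_r(\sigma m^\eps)+M^\eps\,\partial_r(\sigma k)=\partial_\chi(\sigma P),\qquad\sigma(r_1,\chi)=\sigma_0(\chi).
\end{equation}
After division by $\Lambda$ it reads $\partial_r\sigma=p_1\partial_\chi\sigma+p_0\sigma$. The coefficients are piecewise
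continuous in $r$, and smooth in $\chi$ on a fixed neighbourhood of $[0,1]$. For $r\in J$ they are bounded, together with
their $\chi$-derivatives, uniformly in $\eps$. We multiply them by a fixed cut-off function of $\chi$, equal to one on $[0,1]$,
and solve by characteristics with $r$ as the evolution variable. This gives a continuous, piecewise $C^1$ solution of
\eqref{sigma} on $\Rb\times[0,1]$. On $J\times[0,1]$ it is bounded and Lipschitz, uniformly in $\eps$ and $r_1$.
If $\sigma_0=1$, then $\sigma\ge1/C$ there. We define
\begin{equation}\label{X}
X_1(r,\chi)=\int_{r_1}^r\frac{\sigma P}{L}(r',0)\,dr'+\int_0^\chi(\sigma m^\eps)(r,\xi)\,d\xi,\qquad
X_2(r,\chi)=\int_0^\chi(\sigma k)(r,\xi)\,d\xi .
\end{equation}
These functions, too, are uniformly bounded and uniformly Lipschitz on $J\times[0,1]$.

\begin{lemma}\label{L-F}
There is a function $F$ on $\Rb^2$ whose gradient at $U^\eps(S)$ is $(X_1(\theta,\chi),X_2(w,\chi))$ for every $S\in\Mc$.
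For $\theta,w\in J$ it satisfies, uniformly in $\eps$ and $r_1$,
\begin{equation}\label{Fexp}
F(U^\eps(S))=\int_0^\chi(\chi-\xi)\sigma_0(\xi)\Lambda(r_1,\xi)\,d\xi+O\big(|\theta-r_1|+|w-r_1|\big).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{L-lip} the form $X_1\,dU_1+X_2\,dU_2$ has locally Lipschitz coefficients. It suffices to show that it is
closed outside finitely many Lipschitz curves. In the regions $\theta>w$ and $\theta<w$, $X_1$ depends only on $U_1$ and
$X_2$ only on $U_2$. In the region $0<\chi<1$ we use the coordinates $r=\theta=w$ and $\chi$. The exterior derivative of
the form is
\[
\big(L\,\partial_rX_1+M^\eps\,\partial_rX_2-\sigma P\big)\,dr\wedge d\chi .
\]
The coefficient vanishes at $\chi=0$ by \eqref{X}, and its $\chi$-derivative vanishes by \eqref{sigma}. Hence $F$ exists.
We normalize it to vanish at the state $(r_1,r_1,0)$. The polygonal path from this state through $(r_1,r_1,\chi)$ to $S$
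lies in $\Mc$, and integration along it gives \eqref{Fexp}.
\end{proof}

\begin{lemma}\label{L-visc}
The solution from Theorem~\ref{TM2} satisfies $\eps\int_{Q_T}|\nabla U|^2\le C$. For the entropies of Lemma~\ref{L-F} we have
$\|\Dc_F\|_{L^1(Q_T)}\le C(\sigma_0)$.
\end{lemma}
\begin{proof}
Since $U$ is bounded, \eqref{ent-loc} and \eqref{ent-glob} hold for $F$. Almost everywhere on $\{0<\chi<1\}$ we have
$\theta=w$ and $\nabla\theta=\nabla w$, and almost everywhere on the complement $\nabla\chi=0$. The contribution
$\sigma km^\eps\nabla\chi\cdot(\nabla\theta-\nabla w)$ of $\nabla\chi$ to the first two terms of $\Dc_F$ therefore vanishes.
Let $g=|\nabla\theta|^2+m^\eps|\nabla w|^2$, which is bounded in $L^1(Q_T)$ by \eqref{est}. Using $m^\eps\ge\eps$ we find
\[
\big|\Dc_F-\eps(\sigma\Lambda)(\theta,\chi)|\nabla\chi|^2\big|\le C(\sigma_0)\big(g+\sqrt{\eps g}\,|\nabla\chi|\big).
\]
For $\sigma_0=1$ we have $\sigma\Lambda\ge1/C$, and \eqref{ent-glob} gives $\int_{Q_T}\Dc_F\le C$. By Young's inequality
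$\eps\int_{Q_T}|\nabla\chi|^2\le C$. Both assertions follow.
\end{proof}

\subsection{Limit as $\eps\to0$}

Let $\eps_n\to0$, let $U_n$ be the corresponding solutions, and let $(\theta_n,\tilde w_n,\chi_n)$ be their states. We put
$w_n=\tilde w_n$ in case (a) and $w_n=\min(\theta_n,\tilde w_n)$ in case (b), and
\[
S_n=(\theta_n,w_n,\chi_n)\in\Mc,\qquad\qb_n=k(S_n)\nabla\theta_n,\qquad\fb_n=m(S_n)\nabla w_n .
\]
By \eqref{est}, $\theta_n$ and $w_n$ are bounded in $L^2(0,T;V)$. In case (b) this holds because heat conduction makes up
for the degenerate diffusion: almost everywhere either $\chi_n=1$ and $\nabla w_n=\nabla\tilde w_n$, or
$\nabla w_n=\nabla\theta_n$.

In case (b), $w_n$ differs from $\tilde w_n$ only where $\chi_n=0$. There $c$, $m$ and $X_2$ vanish, and $k$ does not depend
on $w$. In both cases the fluxes in \eqref{reg} are thus $\qb_n$ and $\fb_n+\eps_n\nabla\tilde w_n$, and
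\[
U_n=U^0(S_n)+O(\eps_n),\qquad F(U_n)=F(U^{\eps_n}(S_n))
\]
for the entropies of Lemma~\ref{L-F}, taken with $\eps=\eps_n$. The terms $\eps_n\nabla\tilde w_n$ and $\eps_n\nabla U_n$ tend
to zero in $L^2(Q_T)$.

\begin{lemma}\label{L-strong}
Along a subsequence, $\theta_n\to\theta$ and $w_n\to w$ in $L^2(Q_T)$, a.e., and weakly in $L^2(0,T;V)$. Moreover,
$\chi_n\rightharpoonup\chi$, $\qb_n\rightharpoonup\qb$ and $\fb_n\rightharpoonup\fb$ in $L^2(Q_T)$. The limit
$S=(\theta,w,\chi)$ has all the properties stated in Theorem~\ref{TM1}, with $\qb$ and $\fb$ in place of $k(S)\nabla\theta$ and
$m(S)\nabla w$.
\end{lemma}
\begin{proof}
The sequence $U_n$ is bounded in $L^\infty(Q_T)^2$, and $\partial_tU_n$ is bounded in $L^2(0,T;V')^2$. So a subsequence
converges in $C([0,T];V')^2$, and $U^0(S_n)$ is a Cauchy sequence in $L^2(0,T;V')^2$.

Take $\eps=0$ and $\phi=1$ in \eqref{conv}, and add the identity with the two states interchanged. We claim that
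\begin{equation}\label{mon}
|w_n-w_{n'}|^2\le C\big(U^0(S_n)-U^0(S_{n'})\big)\cdot\big(Z(S_n)-Z(S_{n'})\big).
\end{equation}
In case (a) this follows from $\partial_rc\le-1/C$. In case (b) the right side controls
$|\theta_n-\theta_{n'}|^2+(\chi_n+\chi_{n'})|w_n-w_{n'}|^2$. This suffices, because $\chi_n+\chi_{n'}<1$ implies
$w_n=\theta_n$ and $w_{n'}=\theta_{n'}$. As $Z(S_n)$ is bounded in $L^2(0,T;V)^2$, \eqref{mon} shows that $w_n$ is a Cauchy
sequence in $L^2(Q_T)$.

For $S,\bar S\in\Mc$ we have $(\chi-\bar\chi)(\theta-\bar\theta)\ge(\chi-\bar\chi)(w-\bar w)$, and hence
\[
|\theta-\bar\theta|^2\le C\big(e(\theta,\chi)-e(\bar\theta,\bar\chi)\big)(\theta-\bar\theta)+C^2|w-\bar w| .
\]
It follows in the same way that $\theta_n$ is a Cauchy sequence in $L^2(Q_T)$.

After a further extraction, the a.e.\ convergence gives $S\in\Mc$, and \eqref{est} gives $w\in I$. Since $U^0$ is affine in
$\chi$, we have $U_n\rightharpoonup U^0(S)$. We can now pass to the limit in \eqref{VFreg} and in the initial condition.
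\end{proof}

\begin{lemma}\label{L-energy}
Let $\mathcal E_n=M(\theta_n)\,\qb_n\cdot\nabla(\theta_n-\theta)+L(w_n)\,\fb_n\cdot\nabla(w_n-w)$. Then
$\limsup_n\int_{Q_T}\varphi\,\mathcal E_n\le0$ for every nonnegative $\varphi\in C_c^\infty(Q_T)$.
\end{lemma}
\begin{proof}
We take $\phi=1$, and denote by $A,B,Z,E$ the functions for $\eps=0$. The entropy of $U_n$ for $\eps=\eps_n$ equals
$E(S_n)+O(\eps_n)$. It converges weakly to $E(S)$, since $E$ is affine in $\chi$. From \eqref{ent-loc} and \eqref{DE} we get
\begin{equation}\label{en1}
\begin{split}
\limsup_n\int_{Q_T}\varphi\big(M(\theta_n)\qb_n\cdot\nabla\theta_n&+L(w_n)\fb_n\cdot\nabla w_n\big)\\
&\le\int_{Q_T}E(S)\,\partial_t\varphi-\int_{Q_T}\big(A(\theta)\qb-B(w)\fb\big)\cdot\nabla\varphi .
\end{split}
\end{equation}
Next we apply Lemma~\ref{L-conv} to $S(t)$ and $\bar S=S(t+t')$, multiply by $\varphi(t)/t'$, integrate, and let $t'\downarrow0$.
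With the limit equations this yields
\[
\int_{Q_T}E(S)\,\partial_t\varphi\le-\int_0^T\langle\partial_tU^0(S),\varphi Z(S)\rangle\,dt
=\int_{Q_T}\Big(\qb\cdot\nabla\big(\varphi A(\theta)\big)-\fb\cdot\nabla\big(\varphi B(w)\big)\Big).
\]
So the right side of \eqref{en1} is at most $\int\varphi(M(\theta)\qb\cdot\nabla\theta+L(w)\fb\cdot\nabla w)$. This is the limit of
$\int\varphi(M(\theta_n)\qb_n\cdot\nabla\theta+L(w_n)\fb_n\cdot\nabla w)$, and the lemma follows.
\end{proof}

\section{Compactness for frozen coefficients}

This section is independent of the previous ones. Let $K=(-\frac12,\frac12)^{1+d}$, with points $y=(t,x)$. We denote by
$\widehat f(\nu)$, $\nu=(\tau,\eta)\in\Zb\times\Zb^d$, the Fourier coefficients of a function on $K$. For
$W\colon K\to\Rb^{1+d}$, let $\Rc W$ be the function of mean zero with coefficients $\nu\cdot\widehat W(\nu)/|\nu|$.
The operator $\Rc$ is built from periodic Riesz transforms, so it is bounded in $L^p(K)$ for $1<p<\infty$.

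We call a sequence $W_n$ \emph{$p$-solenoidal} if $\Rc W_n\to0$ in $L^p(K)$. A sequence $a_n\colon K\to\Rb^d$ is
\emph{$p$-irrotational} if $(0,\mathbb Ba_n)$ is $p$-solenoidal for every constant antisymmetric matrix $\mathbb B$.
The following facts are of a standard kind, cf.\ \cite{FM}.

\begin{lemma}\label{L-sol}
Let $1<p<2$.
\begin{itemize}
\item[(i)] If $W_n\rightharpoonup0$ in $L^2(K)$ and $\dv_yW_n\to0$ in $W^{-1,p}(K)$, then $W_n$ is $p$-solenoidal.
\item[(ii)] If $W_n$ is $p$-solenoidal and $|W_n|^2$ is equi-integrable, then $W_n$ is $2$-solenoidal.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $\psi\in C_c^\infty(K)$ we have $\dv_y(\psi W_n)\to0$ in the space $W^{-1,p}$ of the torus, so $\Rc(\psi W_n)\to0$ in $L^p$.
By H\"older's inequality, $\sup_n\|(1-\psi)W_n\|_{L^p}$ can be made arbitrarily small.

(ii) By truncation, $W_n$ is the sum of a sequence bounded in $L^4$ and a sequence arbitrarily small in $L^2$. The same is then true
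of $\Rc W_n$. Hence $|\Rc W_n|^2$ is equi-integrable, and Vitali's theorem applies.
\end{proof}

Let $G\in\Rb^d$, and let $\kappa,\mu$ be affine functions on $\Rb$ with $\kappa>0$ and $\mu\ge0$ on $[0,1]$. We put
$\lambda=\kappa+\mu$ and $\delta=\mu(0)\kappa(1)-\kappa(0)\mu(1)$, so that
\begin{equation}\label{delta}
\mu(\xi)\kappa(\chi)-\kappa(\xi)\mu(\chi)=\delta(\chi-\xi).
\end{equation}

\begin{proposition}\label{Prop}
Suppose that $\delta\neq0$, or $G=0$, or $\lambda$ is constant. Let $\chi_n\colon K\to[0,1]$ be measurable. Let
$a_n,\zeta_n^0,\zeta_n^1$ be $2$-irrotational sequences, bounded in $L^2(K)^d$, whose mean values tend to zero, and set
$b_n=a_n-\zeta_n^0-\zeta_n^1$. Assume that:
\begin{itemize}
\item[\Pb{1}] for $i=0,1$, $\zeta_n^i=0$ a.e.\ on $\{\chi_n\neq i\}$, and $(0,\zeta_n^i)$ is $2$-solenoidal;
\item[\Pb{2}] for every $\xi\in\Rb$, the sequence $|\chi_n-\xi|\,\big(\lambda(\xi),-\delta(G+a_n)\big)$ is $2$-solenoidal;
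\item[\Pb{3}] $\displaystyle\limsup_n\int_K\big(\kappa(\chi_n)(G+a_n)\cdot a_n+\mu(\chi_n)(G+b_n)\cdot b_n\big)\le0$.
\end{itemize}
Then $a_n\to0$ in $L^2(K)^d$.
\end{proposition}
\begin{proof}
We omit the index $n$. Write $u=\lambda(\chi)$ and $R=\max(\lambda(0),\lambda(1))$, so that $0<u\le R$. The means of
$\zeta^i$ tend to zero, so \Pb{3} can be written in either of the forms
\begin{gather}
\int_K\big(\kappa(\chi)|a|^2+\mu(\chi)|b|^2\big)+G\cdot\int_Kua\le o(1),\label{P3a}\\
\int_Ku(G+a)\cdot a+\sum_{i=0,1}\mu(i)\int_K\big(|\zeta^i|^2-2\zeta^i\cdot a\big)\le o(1).\label{P3b}
\end{gather}
If $G=0$ or $\lambda$ is constant, \eqref{P3a} gives the result. We therefore assume that $\delta\ne0$ and that $\lambda$ is not
constant. By \eqref{P3a} it suffices to prove that $\int_Kua\to0$.

A sequence of functions of $\nu$ will be called negligible on a set of frequencies if its $\ell^2$ norm on that set tends to
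zero. The sign $\approx$ means equality up to a negligible sequence.

\textbf{Step 1. Relations between the Fourier coefficients.}
The number $\gamma=\lambda(\xi)$ runs through $\Rb$ together with $\xi$. By \Pb{2}, for every $\gamma\in\Rb$ the sequence
\[
g_\gamma(\nu)=\frac1{|\nu|}\Big[\Big(\frac{\gamma\tau}{\delta}-G\cdot\eta\Big)\widehat{|u-\gamma|}(\nu)
-\eta\cdot\widehat{|u-\gamma|a}(\nu)\Big]
\]
is negligible on $\{\nu\neq0\}$. It is Lipschitz in $\gamma\in[0,R]$, and by Parseval's identity $g_\gamma$ and
$\partial_\gamma g_\gamma$ are bounded in $\ell^2$ uniformly on this interval. We sum the inequality
\[
\sup_{0\le\gamma\le R}|g_\gamma(\nu)|^2\le\int_0^R\Big(\frac1R|g_\gamma(\nu)|^2+2|g_\gamma(\nu)|\,|\partial_\gamma g_\gamma(\nu)|\Big)d\gamma
\]
over $\nu$. The Cauchy--Schwarz inequality and dominated convergence show that
\begin{equation}\label{sup}
\sup_{0\le\gamma\le R}|g_\gamma(\nu)|\approx0 .
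\end{equation}
Thus $\gamma$ may be chosen depending on the frequency. Since $u>0$, we also have
\begin{equation}\label{lin}
g_0=-\frac{\eta\cdot(G\widehat u+\widehat{ua})}{|\nu|}\approx0,\qquad
g_0-g_{-1}=\frac{\tau\widehat u/\delta+\eta\cdot\widehat a}{|\nu|}\approx0 .
\end{equation}

Fix $\rho\in(0,1)$. We split the frequencies into the slow set $\mathcal S=\{|\eta|>\rho|\tau|\}$ and its complement
$\mathcal F$, which contains $\nu=0$. On $\mathcal S$ put $\omega=\eta/|\eta|$ and $v=\tau/(\delta|\eta|)$. Both $v$ and
$|\nu|/|\eta|$ are bounded there. Irrotationality gives $\widehat a\approx(\omega\cdot\widehat a)\,\omega$ on $\mathcal S$, and
likewise for $\zeta^i$. From \eqref{lin} and \Pb{1} we obtain
\begin{equation}\label{slow}
\widehat a\approx-v\,\widehat u\,\omega,\qquad\omega\cdot\widehat{ua}\approx-(G\cdot\omega)\,\widehat u,\qquad
\widehat{\zeta^i}\approx0\qquad\text{on }\mathcal S .
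\end{equation}
In particular, the sum of $(G\widehat u+\widehat{ua})\cdot\overline{\widehat a}$ over $\mathcal S$ tends to zero. On
$\mathcal F\setminus\{0\}$, \eqref{lin} bounds $|\widehat u|$ by $\rho|\delta||\widehat a|$ plus a negligible sequence. Also
$\widehat a(0)\to0$. Parseval's identity now gives, with $C$ independent of $\rho$,
\begin{equation}\label{fast}
\re\sum_{\mathcal F}\widehat{ua}\cdot\overline{\widehat a}\le\int_Ku(G+a)\cdot a+C\rho+o(1).
\end{equation}

\textbf{Step 2. Completion of a square.}
Define $\Gamma(\nu)=\min(G\cdot\omega/v,\,R)$ if $\nu\in\mathcal S$ and $v\,G\cdot\omega>0$, and $\Gamma(\nu)=0$ otherwise.
This function is even. For $0<\gamma<R$ let $\Pi_\gamma$ be the orthogonal projector onto the frequencies
$\{\Gamma>\gamma\}\subset\mathcal S$, and let
\[
Y_\gamma=\one_{\{u>\gamma\}}\,a-\Pi_\gamma a,\qquad\mathcal N=\int_0^R\|Y_\gamma\|_{L^2(K)}^2\,d\gamma .
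\]
Expanding the square and using Parseval's identity we find
\begin{equation}\label{square}
\mathcal N=\re\sum_\nu\Phi(\nu)\cdot\overline{\widehat a(\nu)},\qquad
\Phi(\nu)=\widehat{ua}(\nu)+\Gamma(\nu)\widehat a(\nu)-2\int_0^{\Gamma(\nu)}\widehat{\one_{\{u>\gamma\}}a}(\nu)\,d\gamma .
\end{equation}
By Minkowski's inequality $\Phi$ is bounded in $\ell^2$. The identity $u+\Gamma-2\min(u,\Gamma)=|u-\Gamma|$, familiar from the
kinetic formulation of conservation laws \cite{Per}, shows that
\[
\Phi(\nu)=\widehat{|u-\gamma|a}(\nu)\Big|_{\gamma=\Gamma(\nu)} .
\]
By \eqref{slow}, the part of the sum \eqref{square} over $\mathcal S$ equals
$-\re\sum_{\mathcal S}v\,(\omega\cdot\Phi)\,\overline{\widehat u}+o(1)$. We divide $\mathcal S$ into three sets.
\begin{itemize}
\item Where $0<\Gamma<R$, we have $\Gamma\tau/\delta=G\cdot\eta$. Hence
$\omega\cdot\Phi=-(|\nu|/|\eta|)\,g_{\Gamma(\nu)}(\nu)\approx0$ by \eqref{sup}, and the contribution is $o(1)$.
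\item Where $\Gamma=0$, we have $\Phi=\widehat{ua}$ and $v\,G\cdot\omega\le0$. By \eqref{slow} the contribution is
$\sum v(G\cdot\omega)|\widehat u|^2+o(1)\le o(1)$.
\item Where $\Gamma=R$, we have $\Phi=R\widehat a-\widehat{ua}$ and $v\,G\cdot\omega\ge Rv^2$. The contribution is
$\sum(Rv^2-v\,G\cdot\omega)|\widehat u|^2+o(1)\le o(1)$.
\end{itemize}
On $\mathcal F$ we have $\Phi=\widehat{ua}$. Combining this with \eqref{fast} and \eqref{P3b} we arrive at
\begin{equation}\label{Nest}
\mathcal N\le\sum_{i=0,1}\mu(i)\int_K\big(2\zeta^i\cdot a-|\zeta^i|^2\big)+C\rho+o(1).
\end{equation}

\textbf{Step 3. The pure phases.}
By \eqref{slow}, $\|\Pi_\gamma\zeta^i\|_{L^2}\to0$ uniformly in $\gamma$. Moreover $u=\lambda(i)$ wherever $\zeta^i\neq0$. Hence
\[
\int_K\zeta^i\cdot a=\int_K\zeta^i\cdot Y_\gamma+o(1),\qquad\text{uniformly for }0<\gamma<\lambda(i).
\]
We use $2\zeta^i\cdot Y_\gamma-|\zeta^i|^2\le\one_{\{\chi=i\}}|Y_\gamma|^2$ and average over these $\gamma$:
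\[
\mu(i)\int_K\big(2\zeta^i\cdot a-|\zeta^i|^2\big)\le\frac{\mu(i)}{\lambda(i)}\int_0^R\!\!\int_{\{\chi=i\}}|Y_\gamma|^2\,dy\,d\gamma+o(1).
\]
The sets $\{\chi=0\}$ and $\{\chi=1\}$ are disjoint, and $\mu(i)/\lambda(i)<1$. So the sum in \eqref{Nest} is absorbed by the left
side, and $\mathcal N\le C\rho+o(1)$. Finally, $\Pi_\gamma a$ has mean zero, and therefore
\[
\Big|\int_Kua\Big|^2=\Big|\int_0^R\!\!\int_KY_\gamma\,dy\,d\gamma\Big|^2\le R\,\mathcal N\le C\rho+o(1).
\]
The left side does not depend on $\rho$. Letting $n\to\infty$ and then $\rho\to0$ proves the proposition.
\end{proof}

\begin{remark}
The first hypothesis of Proposition~\ref{Prop} cannot be dropped, and this is the origin of \Hb{4}. Let $\mu=\kappa$ be
nonconstant, so that $\delta=0$, and let $G=(1,0,\dots,0)$. A counterexample is the stationary laminate with
$\chi_n=\chi(nx_1)$, $\zeta^i_n=0$ and constant flux $\kappa(\chi_n)(G+a_n)$.
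\end{remark}

\section{Proof of Theorem~\ref{TM1}}

We return to the sequence of Lemma~\ref{L-strong}, and put $z_n=\theta_n-w_n$ and $z=\theta-w$. Along a subsequence,
$\chi_n\nabla(w_n-w)$ converges weakly in $L^2(Q_T)^d$ to a field $\mathbf d$. It is enough to prove that $\mathbf d=0$.
Indeed, in that case $\chi_n\nabla w_n\rightharpoonup\chi\nabla w$, and
\[
\chi_n\nabla\theta_n=\chi_n\nabla w_n+\nabla z_n^+\rightharpoonup\chi\nabla w+\nabla z^+=\chi\nabla\theta .
\]
Since $k$ and $m$ are affine in $\chi$, and $\theta_n,w_n$ converge a.e., it follows that $\qb=k(S)\nabla\theta$ and $\fb=m(S)\nabla w$.

On the set $\{\theta\neq w\}$ we have $\chi_n\to\chi$ a.e., so $\mathbf d=0$ there. The set $Q'=\{M(w)=0\}$ is empty in case (b).
In case (a), \eqref{est} gives
\[
\int_{Q'}|\nabla w_n|\le C\Big(\int_{Q'}M^{\eps_n}(w_n)\Big)^{1/2}\to0,
\]
so $\mathbf d=0$ on $Q'$. It remains to consider the set $Q_*=\{\theta=w,\ M(w)>0\}$. We use a blow-up argument of the kind
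employed in \cite{FM}.

\textbf{Step 1. Choice of a point.}
Fix $p$ with $1<p<(d+1)/d$. Consider the following countable family of sequences of space-time fields $W_n$:
\begin{itemize}
\item[(i)] $\big(F(U_n),\,-X_1(\theta_n,\chi_n)\qb_n+X_2(w_n,\chi_n)\fb_n\big)$, where $F$ is the entropy of Lemma~\ref{L-F}
with $\eps=\eps_n$, a rational $r_1\in I$ and a monomial $\sigma_0$;
\item[(ii)] $(U_{n,1},-\qb_n)$ and $(U_{n,2},\fb_n)$;
\item[(iii)] $(0,\mathbb B\nabla\theta_n)$ and $(0,\mathbb B\nabla z_n^\pm)$, where $\mathbb B$ runs through a basis of the antisymmetric matrices.
\end{itemize}
Each sequence is bounded in $L^2(Q_T)$. By \eqref{reg}, \eqref{ent-loc} and Lemma~\ref{L-visc}, $\dv_yW_n$ is the sum of a sequence
bounded in $L^1(Q_T)$ and a sequence tending to zero in $H^{-1}(Q_T)$. It is therefore precompact in $W^{-1,p}(Q_T)$. After a diagonal
extraction, $W_n\rightharpoonup W$ in $L^2$ and $\dv_y(W_n-W)\to0$ in $W^{-1,p}$ for every member of the family. We may also assume that
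$|\nabla\theta_n|^2+|\nabla w_n|^2$ converges weakly-$*$ to a finite measure $\pi$ on $Q_T$.

Almost every $y_0\in Q_*$ has the following properties. It is an $L^2$ Lebesgue point of $\theta$, $w$, $\nabla\theta$, $\nabla w$,
$\mathbf d$ and of all the limits $W$. The measure $\pi$ has finite upper density at $y_0$. With $r_*=\theta(y_0)=w(y_0)$, we have
\[
\nabla\theta(y_0)=\nabla w(y_0)=:G,\qquad\text{and}\quad G=0\ \text{ if }r_*\in I_0 .
\]
Here we used \Hb{4} and the fact that the gradient of a Sobolev function vanishes a.e.\ on the preimage of a null set.
We fix such a point and set
\[
L_*=L(r_*),\quad M_*=M(r_*),\qquad\kappa(\xi)=k(r_*,r_*,\xi)/L_*,\quad\mu(\xi)=m(r_*,r_*,\xi)/M_* .
\]
Then $L_*M_*\delta$ is the value of $k_lm_s-k_sm_l$ at $(r_*,r_*)$. If $\delta=0$ and $r_*\notin I_0$, then $\kappa$ and $\mu$ are
constant. So the first hypothesis of Proposition~\ref{Prop} holds.

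\textbf{Step 2. Blow-up.}
Choose $\ell_j\to0$ such that $\pi$ does not charge the boundaries of the cubes $y_0+\ell_jK$. For fixed $j$, the integral of
$|\nabla\theta_n|^2+|\nabla w_n|^2$ over the cube converges to its $\pi$-measure. For the same reason, Lemma~\ref{L-energy} extends to
the characteristic function of the cube. Lemma~\ref{L-sol}(i) applies to each sequence $(W_n-W)(y_0+\ell_j\,\cdot)$.

We now choose $n=n_j$ large and compose all functions with the map $y\mapsto y_0+\ell_jy$. The resulting functions on $K$ carry the
index $j$. In particular, $a_j$, $b_j$, $\zeta_j^1$, $\zeta_j^0$ denote the compositions of
\[
\nabla\theta_{n_j}-G,\qquad\nabla w_{n_j}-G,\qquad\nabla z_{n_j}^+,\qquad-\nabla z_{n_j}^- .
\]
Thus $b_j=a_j-\zeta_j^0-\zeta_j^1$, and $\zeta_j^i=0$ a.e.\ on $\{\chi_j\neq i\}$. By the choice of $y_0$, the compositions of
$\theta$, $w$, $\nabla\theta$, $\nabla w$, $\mathbf d$ and $W$ tend to constants in $L^2(K)$, and those of $\nabla z^\pm$ tend to zero.
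If $n_j$ grows fast enough, we therefore have:
\begin{itemize}
\item $\theta_j,w_j\to r_*$ in $L^2(K)$, and every sequence $W_j$ of the family is $p$-solenoidal;
\item $a_j$ and $\zeta_j^i$ are $p$-irrotational and bounded in $L^2(K)^d$, and their means tend to zero;
\item $\int_K\chi_jb_j\to\mathbf d(y_0)$, and
\begin{equation}\label{en-j}
\limsup_j\int_K\big(M(\theta_j)k(S_j)(G+a_j)\cdot a_j+L(w_j)m(S_j)(G+b_j)\cdot b_j\big)\le0 .
\end{equation}
\end{itemize}

Next we remove concentrations. By the subsequence splitting lemma \cite{KP}, every bounded sequence in $L^1(K)$ has a subsequence
which becomes equi-integrable after multiplication by $\one_{K_j}$, for suitable sets with $|K\setminus K_j|\to0$. We apply this to
$|a_j|^2+|b_j|^2$, and multiply $a_j$, $b_j$, $\zeta_j^i$ by $\one_{K_j}$ without changing the notation. These fields change by $o(1)$
in $L^p$, and the integrand in \eqref{en-j} is bounded from below by a constant. Hence all the listed properties are preserved.
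By equi-integrability we may now replace $\theta_j$ and $w_j$ by $r_*$ in \eqref{en-j}. After division by $L_*M_*$ this is \Pb{3}.

\textbf{Step 3. The entropy fields.}
For $0\le\xi\le1$ let
\[
H_{j,\xi}=(\chi_j-\xi)^+\big(\lambda(\xi),-\delta(G+a_j)\big)-\big(0,\ \kappa(\xi)\mu(1)\zeta_j^1\big).
\]
Take a field $W_j$ of type (i). By \eqref{Fexp} and \eqref{X}, the functions $F$, $X_1$ and $X_2$ which appear in it are
\[
L_*M_*\int_0^{\chi_j}(\chi_j-\xi)\,\sigma_0\lambda\,d\xi,\qquad M_*\int_0^{\chi_j}\sigma_0\mu\,d\xi,\qquad L_*\int_0^{\chi_j}\sigma_0\kappa\,d\xi,
\]
up to errors bounded by $C(\sigma_0)(|r_1-r_*|+|\theta_j-r_*|+|w_j-r_*|+\eps_{n_j})$. The fluxes are
$\qb_j=L_*\kappa(\chi_j)(G+a_j)$ and $\fb_j=M_*\mu(\chi_j)(G+b_j)$, up to $o(1)$ in $L^p$. Using \eqref{delta} and the supports of
$\zeta_j^i$ we obtain
\[
\limsup_j\Big\|W_j-L_*M_*\int_0^1\sigma_0(\xi)H_{j,\xi}\,d\xi\Big\|_{L^p(K)}\le C(\sigma_0)|r_1-r_*| .
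\]
We let $r_1\to r_*$ through rational values. It follows that $\int_0^1\sigma_0H_{j,\xi}\,d\xi$ is $p$-solenoidal for every monomial
$\sigma_0$, and hence for every polynomial. The map $\xi\mapsto H_{j,\xi}$ is Lipschitz into $L^2(K)$, uniformly in $j$. Taking
nonnegative polynomials of integral one which concentrate at a point, we conclude that $H_{j,\xi}$ is $p$-solenoidal for every
$\xi\in[0,1]$.

In the same way, the fields of type (ii) show that $(\chi_j,-\kappa(\chi_j)(G+a_j))$ and $(\chi_j,\mu(\chi_j)(G+b_j))$ are
$p$-solenoidal. We add them with the weights $\mu(\xi)$ and $\kappa(\xi)$ and subtract a constant. By \eqref{delta},
\[
\tilde H_{j,\xi}=(\chi_j-\xi)\big(\lambda(\xi),-\delta(G+a_j)\big)-\big(0,\ \kappa(\xi)(\mu(0)\zeta_j^0+\mu(1)\zeta_j^1)\big)
\]
is $p$-solenoidal for every $\xi\in\Rb$. Now
\[
H_{j,1}=-\kappa(1)\mu(1)\,(0,\zeta_j^1),\qquad H_{j,0}-\tilde H_{j,0}=\kappa(0)\mu(0)\,(0,\zeta_j^0).
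\]
We always have $\mu(1)>0$. In case (a) also $\mu(0)>0$, while in case (b) $\zeta_j^0=0$. Hence both sequences $(0,\zeta_j^i)$ are
$p$-solenoidal. Up to multiples of these, the sequence in \Pb{2} equals $2H_{j,\xi}-\tilde H_{j,\xi}$ for $\xi\in[0,1]$, and
$\pm\tilde H_{j,\xi}$ for the other values of $\xi$. So it is $p$-solenoidal as well. By Lemma~\ref{L-sol}(ii), we may replace $p$ by $2$
in these statements and in the irrotationality of $a_j$ and $\zeta_j^i$.

All hypotheses of Proposition~\ref{Prop} are verified, and so $a_j\to0$ in $L^2(K)^d$. Consequently
\[
\mathbf d(y_0)=\lim_j\int_K\chi_jb_j=\lim_j\int_K\big(\chi_ja_j-\zeta_j^1\big)=0 .
\]
Thus $\mathbf d=0$ a.e.\ in $Q_T$, and Theorem~\ref{TM1} is proved.

\end{document}
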